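# A best-of-k proof that on-line conformal p-values are independent and uniform

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Vovk, Nouretdinov and Gammerman's *On-line predictive linear regression* says that smoothed conformal p-values are independent and uniformly distributed. The usual proof first establishes conditional uniformity by the randomized probability integral transform, and then derives independence along a backward filtration. We obtain both conclusions at once from one fact: among $k$ independent draws, exactly one is the best. The proof covers the theorem in full generality, needs no quantiles, and has no separate case for ties.

## 1. The theorem

We use the setting of [1]. Let $\zeta_1,\zeta_2,\dots$ be random observations in a standard Borel (Luzin) space $Z$. Their *summaries* are
$$\sigma_n=S_n(\zeta_1,\dots,\zeta_n),$$
where $S_n$ is a measurable map into a measurable space $\Sigma_n$, and $\sigma_0$ is constant. There are two assumptions.

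- **(T) Algebraic transitivity.** For $n\ge2$, $\sigma_n=F_n(\sigma_{n-1},\zeta_n)$ with $F_n$ measurable.
- **(S) Total sufficiency.** For $n\ge1$, the past $(\zeta_1,\dots,\zeta_n)$ and the future $(\zeta_{n+1},\zeta_{n+2},\dots)$ are conditionally independent given $\sigma_n$.

The *nonconformity scores* are $\alpha_n=A_n(\sigma_{n-1},\zeta_n)$, for arbitrary measurable real functions $A_n$. Let $U$ be the uniform law on $[0,1]$, and let $(\tau_1,\tau_2,\dots)\sim U^\infty$ be independent of the observations.

Let $K_n(s,\cdot)$ be a regular conditional law of $(\zeta_1,\dots,\zeta_n)$ given $\sigma_n=s$, and let $\mu_n(s,\cdot)$ be the resulting law of $\alpha_n$. The *smoothed conformal p-values* are
$$
p_n=\mu_n\bigl(\sigma_n,(\alpha_n,\infty)\bigr)+\tau_n\,\mu_n\bigl(\sigma_n,\{\alpha_n\}\bigr). \tag{1}
$$

**Theorem 1** ([1, Theorem 1]). *Under (T) and (S), $(p_1,p_2,\dots)\sim U^\infty$.*

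In [1] the law of the observations belongs to a model $\mathcal P$ for which the $S_n$ are sufficient. This allows the same $K_n$ to be used for every $P\in\mathcal P$. The theorem concerns one $P$ at a time, so the proof does not need this assumption.

A smoothed conformal predictor errs at level $\varepsilon$ exactly when $p_n\le\varepsilon$. Its errors are therefore IID Bernoulli variables with parameter $\varepsilon$. All the strong validity results of [1], including the one for the classical regression intervals, are applications of this fact.

## 2. Previous proofs and what is new

The theorem is due to Vovk [2] for IID data, and to Vovk, Gammerman and Shafer [3, §8.7] for on-line compression models. An early relative is the conditional probability integral transform of O'Reilly and Quesenberry [4].

The simplest general proof I know is that of [3], condensed in [1]. It uses the decreasing σ-algebras $\mathcal G_n$ generated by $\sigma_n$ and $(\zeta_j,\tau_j)_{j>n}$, and has three parts:

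1. $p_n$ is uniform given $\mathcal G_n$ ([1, Lemma A.1]).
2. $p_n$ is $\mathcal G_{n-1}$-measurable ([1, Lemma A.2]).
3. An induction with nested conditional expectations computes the joint distribution function.

The later treatments [5, 6] follow this plan. The account in [7, Theorem 8.2] treats the special case of exchangeable data without ties, also by backward conditioning.

Part 1 rests on the randomized probability integral transform for an arbitrary law on $\mathbb R$. That result is not proved in [1], which cites the continuous case and leaves the general one to the reader. Its standard proof locates $\varepsilon$ by a quantile and accounts for the jumps and flat pieces of the distribution function; see [8, Proposition 2.1] and the detailed treatment in [9].

**What is new** is a direct proof of the identity
$$
\mathbb E\prod_{n=1}^N k_n\,p_n^{\,k_n-1}=1\qquad\text{for all integers }k_1,\dots,k_N\ge1, \tag{2}
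$$
which contains both uniformity and independence. Here $0^0=1$.

The idea is to generate the data backwards, but at step $n$ to draw $k_n$ candidates and keep the most conforming one. The product in (2) is the density of this modified process with respect to the original, and a density integrates to one.

The ingredients have precedents:

- Backward generation is the guiding picture of [2, 3].
- Reading $\tau_n$ as a lexicographic tie-breaker is standard; see [10].
- The density $kF^{k-1}$ of the best of $k$ draws is classical and underlies Lehmann's alternatives [11].
- Products of the form in (2), with a common exponent, are the power martingales of [12]. There the mean-one property is deduced from the validity theorem. We reverse that implication.

I know of no earlier proof of Theorem 1 by this route.

## 3. Proof of Theorem 1

Fix $N$ and put $W_n=(\sigma_{n-1},\alpha_n,\tau_n)$. Let $Q_n(s,\cdot)$ be the law of $W_n$ when $(\zeta_1,\dots,\zeta_n,\tau_n)\sim K_n(s,\cdot)\otimes U$.

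**Generate the data backwards.** By (S) and the independence of the $\tau_j$, the conditional law of $W_n$ given $\sigma_n$ and $(\zeta_j,\tau_j)_{j>n}$ is $Q_n(\sigma_n,\cdot)$. By (T), these variables determine the list $\sigma_N,W_N,\dots,W_{n+1}$, which itself contains $\sigma_n$. So $Q_n(\sigma_n,\cdot)$ is also the conditional law of $W_n$ given that list. By the multiplication rule, $(\sigma_N,W_N,\dots,W_1)$ has law
$$
\nu(ds_N)\,Q_N(s_N,dw_N)\cdots Q_1(s_1,dw_1), \tag{3}
$$
where $\nu$ is the law of $\sigma_N$ and $s_{n-1}$ is the first coordinate of $w_n$.

**Exactly one of $k$ draws wins.** Say that $(r,a,t)$ *beats* $(r',a',t')$ if $a<a'$, or if $a=a'$ and $t>t'$. Let $\pi_n(s,w)$ be the probability that $w$ beats a draw from $Q_n(s,\cdot)$. The last coordinate of that draw is uniform and independent of the others, so definition (1) says exactly that
$$p_n=\pi_n(\sigma_n,W_n).$$

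Take $k$ independent draws from $Q_n(s,\cdot)$. Their last coordinates are almost surely distinct, so exactly one draw beats all the others. A given draw, conditionally on its value $w$, does so with probability $\pi_n(s,w)^{k-1}$. Summing over the $k$ draws gives
$$
\int k\,\pi_n(s,w)^{k-1}\,Q_n(s,dw)=1\qquad\text{for every }s. \tag{4}
$$

**Multiply.** Integrate $\prod_{n=1}^N k_n\pi_n(s_n,w_n)^{k_n-1}$ against (3), taking $w_1$ first, then $w_2$, and so on. By (4), each integral equals $1$. This proves (2), that is,
$$
\mathbb E\bigl[p_1^{k_1-1}\cdots p_N^{k_N-1}\bigr]=\frac1{k_1\cdots k_N}.
$$
These are the mixed moments of $U^N$. Polynomials are uniformly dense in $C([0,1]^N)$ by Weierstrass's theorem, so $(p_1,\dots,p_N)\sim U^N$. Since $N$ is arbitrary, the theorem follows. ∎

## 4. Why this is simpler

The first step only translates (T) and (S) into a formula. The earlier proof does the same work in its Lemma A.2 and at the start of its Lemma A.1. The difference lies in what follows.

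| | Earlier proof | This proof |
|---|---|---|
| One-step input | Randomized probability integral transform | One of $k$ draws wins |
| Jumps and flat pieces of the score distribution | Analysed in proving that transform | Play no role |
| Passage to $N$ steps | Induction on conditional distribution functions along $(\mathcal G_n)$ | An iterated integral whose layers all equal $1$ |
| Identification of the law | Distribution functions determine a law | Moments determine a law on a cube |

The transform is not hidden in a citation. Apart from elementary conditioning and Fubini's theorem, we use only Weierstrass's theorem, and only as the final uniqueness statement. Indeed, the transform is a special case of what we proved: take IID real observations, constant summaries and $\alpha_n=\zeta_n$.

The proof also uses less structure. Scores enter only through pairwise comparisons, so no property of the real line beyond its order is needed. The same words prove the theorem for scores in any measurable space with a total order whose graph is product-measurable. One example is a vector of scores compared lexicographically.

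## Appendix. The companion universality theorem

The second theorem of [1] is a converse, logically independent of Theorem 1. For completeness we include a short proof. It is the argument of [1], shortened in the manner of Basu's theorem [13], and I claim no new idea for it.

Let $Z=\mathbb R^K\times\mathbb R$. An *invariant* confidence predictor outputs regions $\Gamma_n^\varepsilon(\sigma_{n-1},\mathbf x_n)\subseteq\mathbb R$. Its error sets
$$E_n^\varepsilon=\{(s,(\mathbf x,y)):y\notin\Gamma_n^\varepsilon(s,\mathbf x)\}$$
are measurable and increase with $\varepsilon\in(0,1)$. It is *weakly valid* at step $n$ if $P\bigl((\sigma_{n-1},\zeta_n)\in E_n^\varepsilon\bigr)=\varepsilon$ for all $\varepsilon$ and all $P\in\mathcal P$. A *conformal predictor* outputs the set of $y$ for which (1), with $\zeta_n=(\mathbf x_n,y)$ and $\tau_n=1$, exceeds $\varepsilon$.

**Theorem 2** ([1, Theorem 2]). *Suppose that, for each $n\in\mathcal N$, the statistic $S_n$ is sufficient and boundedly complete for $\mathcal P$, and the invariant predictor $\Gamma$ is weakly valid at step $n$. Then, for suitable scores and suitable versions of the $K_n$, the conformal regions are contained in $\Gamma_n^\varepsilon$ for all $n\in\mathcal N$ and all $\varepsilon$.*

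*Proof.* Fix $n\in\mathcal N$ and define
$$q(s,z)=\inf\{\varepsilon\in\mathbb Q\cap(0,1):(s,z)\in E_n^\varepsilon\},\qquad \inf\varnothing=1.$$
Nestedness gives $\{q<\varepsilon\}\subseteq E_n^\varepsilon\subseteq\{q\le\varepsilon\}$ for all $\varepsilon\in(0,1)$. By weak validity, $q_n=q(\sigma_{n-1},\zeta_n)$ is therefore uniform under every $P\in\mathcal P$.

For rational $r\in[0,1]$, the bounded statistic $K_n(\sigma_n,\{q_n\le r\})-r$ has mean zero under every $P$. By bounded completeness it vanishes almost surely. Hence $q_n$ is uniform under $K_n(s,\cdot)$ for all $s$ outside a measurable set $M$ that is null for every $P$. For $s\in M$, replace $K_n(s,\cdot)$ by $K_n(s_0,\cdot)$, with a fixed $s_0\notin M$.

Take $A_n=-q$. With $\tau_n=1$, formula (1) gives $p_n=q_n$ identically. The conformal region is thus $\{y:q(\sigma_{n-1},(\mathbf x_n,y))>\varepsilon\}$, which is contained in $\Gamma_n^\varepsilon$. ∎

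If the versions $K_n$ are prescribed in advance, the same argument shows that $p_n>\varepsilon$ implies $y_n\in\Gamma_n^\varepsilon$ whenever $\sigma_n\notin M$. This is the almost-sure implication established in the proof in [1].
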